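\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PA}{\widehat A}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\wX}{\widetilde X}
\newcommand{\wA}{\widetilde A}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Vanishing Euler characteristic and inertia groups]
{Vanishing holomorphic Euler characteristic and inertia groups}
\author{Claude}
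\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Jiang classified the varieties of general type and maximal Albanese
dimension with $\chi(\omega_X)=0$ whose Albanese variety has three simple
factors. We give a short proof of their theorem. It rests on a local
computation with holomorphic forms and on an identity satisfied by the inertia
groups of the Albanese map.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of a classification theorem of Chen and Jiang
for smooth complex projective varieties $X$ with $\chi(X,\omega_X)=0$.

When $X$ has maximal Albanese dimension, the generic vanishing theorem of Green
and Lazarsfeld \cite{GL1} gives $\chi(X,\omega_X)\ge 0$. Answering a question
of Koll\'ar, Ein and Lazarsfeld \cite[Example 1.13]{EL} showed that equality can
hold for $X$ of general type. Their example is the quotient of a product of
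three bielliptic curves by the diagonal involution. Chen, Debarre and Jiang
\cite{CDJ} proved that in any such example the Albanese variety $A_X$ has at
least three simple factors, and they classified the threefolds. Chen and Jiang
then settled the case of three simple factors in every dimension.

\begin{theo}[{\cite[Theorem 1.1]{CJ}}]\label{main}
Let $X$ be a smooth projective variety of general type and maximal Albanese
dimension with $\chi(X,\omega_X)=0$. Suppose that $A_X$ has exactly three simple
factors. Then there are simple abelian varieties $K_1,K_2,K_3$, normal double
covers $F_i\to K_i$ with involutions $\tau_i$, and an isogeny $\eta$ that fit
into a commutative diagram
\[
\xymatrix{
\wX\ar[r]^-{\varepsilon}\ar[d]
 & (F_1\times F_2\times F_3)/\langle\sigma\rangle\ar[r]
 & K_1\times K_2\times K_3\ar[d]^{\eta}\\
X\ar[rr]^{a_X} && A_X.}
\]
Here $\sigma=\tau_1\times\tau_2\times\tau_3$, the variety $\wX$ is the base
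change of $X$ by $\eta$, the morphism $\varepsilon$ is birational, and the top
row is the Albanese morphism of $\wX$.
\end{theo}

The only earlier proof we know is the one in \cite{CJ}. It first establishes
what is now called the Chen--Jiang decomposition of $a_{X*}\omega_X$ and derives
birationality criteria from it. These are combined with the structure results
of \cite{CDJ}, an isotriviality argument, and a case analysis of a minimal
counterexample, which ends with a rigidity theorem for maps between varieties
of general type. The decomposition has since been generalized and reproved
\cite{PPS,V}. Debarre, Jiang and Lahoz \cite{DJL} obtained further results on
the degree and the Galois structure of $a_X$, and showed that new examples
appear when there are more simple factors.

We use none of these results. Instead we pass to the Galois closure of $a_X$
and treat one irreducible representation of the Galois group at a time. The
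hypothesis $\chi(X,\omega_X)=0$ enters only through the following statement.

\begin{theo}\label{ram}
Let $Y$ be a smooth projective variety and let $g\colon Y\to A$ be a morphism to
an abelian variety, generically finite onto its image $Z$. Let $G$ be a finite
group of automorphisms of $Y$ over $A$. Let $V$ be an irreducible representation
of $G$ which does not occur in $H^0(Y,\omega_Y\otimes g^*P)$ for general
$P\in\Pic^0(A)$. Then there is a nonzero abelian subvariety $K\subset A$ such
that
\begin{itemize}
\item[(1)] $Z+K=Z$;
\item[(2)] if $E\subset Y$ is a prime divisor whose image $D$ is a divisor in
$Z$ with $D+K\ne D$, then every $\gamma\in G$ that fixes $E$ pointwise acts
trivially on $V$.
\end{itemize}
\end{theo}

Let $\Omega$ be a general fiber of $a_X$, with its monodromy action. When $A_X$
has three simple factors, Theorem \ref{ram} yields three branch divisors whose
inertia elements $\gamma_1,\gamma_2,\gamma_3$ satisfy
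\[
(1-\gamma_1)(1-\gamma_2)(1-\gamma_3)=0\quad\text{on }\C[\Omega].
\]
Expanding this product produces a Klein four-group acting on $\Omega$, and
Theorem \ref{main} follows quickly.

\begin{rema}
Theorem \ref{ram} is a counterpart, for finite monodromy, of the theorem of
Weissauer \cite{W} on simple perverse sheaves with Euler characteristic zero
(see also \cite[Theorem 7.6]{Sch}) and of its refinement for Hodge modules in
\cite{PPS}. We prove it directly. The first two steps of the proof are an
equivariant version of arguments of Green--Lazarsfeld \cite[\S4]{GL2} and
Ein--Lazarsfeld \cite[proof of Theorem 3]{EL}; we add a local computation at a
fixed point. Neither the linearity of cohomological support loci nor Koll\'ar's
theorems on higher direct images are needed.
\end{rema}

Section 2 collects the tools from generic vanishing theory, and Section 3
contains the proof of Theorem \ref{ram}. Section 4 treats the identity above
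for permutation groups. In Section 5 we apply both results to the branch
divisors of $a_X$, and in Section 6 we deduce Theorem \ref{main}.

\section{Notation and preliminaries}

We work over $\C$. For an abelian variety $A$ we put $\PA=\Pic^0(A)$, and we
write $\ell(A)$ for the number of simple factors of $A$, counted with
multiplicity. If $B\subsetneq A$ is an abelian subvariety, then
$\ell(B)<\ell(A)$. A subset $S\subset A$ is \emph{$B$-invariant} if $S+B=S$.
All tangent spaces of $A$ are identified with $\Lie A$, and each $P\in\PA$ is
given its unitary flat connection.

Let $Y$ be smooth and projective, and let $g\colon Y\to A$ be generically
finite onto its image. We use the following classical facts.

\begin{itemize}
\item[(a)] \emph{Grauert--Riemenschneider vanishing.} $R^ig_*\omega_Y=0$ for
$i>0$.
\item[(b)] \emph{Generic vanishing} (\cite[Theorem 1]{GL1},
\cite[Remark 1.6]{EL}). For general $P\in\PA$ we have
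$H^i(Y,\omega_Y\otimes g^*P)=0$ for $i>0$, and hence
$h^0(Y,\omega_Y\otimes g^*P)=\chi(Y,\omega_Y)$.
\item[(c)] \emph{Hodge symmetry.} Every
$\varphi\in H^0(Y,\Omega^p_Y\otimes g^*P)$ is closed, and
$\varphi\mapsto[\overline\varphi]$ is a conjugate-linear isomorphism onto
$H^p(Y,g^*P^{-1})$.
\item[(d)] \emph{Mukai's theorem} \cite[Theorem 2.2]{M}. The Fourier--Mukai
transform is an equivalence between the derived categories of $A$ and $\PA$.
\end{itemize}

We also use purity of the branch locus: a finite surjective morphism from a
normal variety to a smooth variety is \'etale if it is unramified in
codimension one.

The next two lemmas are standard in substance; compare
\cite[Proposition 3.15]{PP} for the first, and \cite{GL1} and
\cite[Corollary 1.5]{EL} for the second. We prove them in the form we need.

\begin{lemm}\label{support}
Let $\cF\ne0$ be a coherent sheaf on $A$. There are an irreducible closed
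subvariety $T\subset\PA$ and an integer $i\ge\codim T$ such that
$H^i(A,\cF\otimes P)\ne0$ for all $P\in T$.
\end{lemm}

\begin{proof}
By (d), the Fourier--Mukai transform of $\cF$ is nonzero. Let $T$ be an
irreducible component of its support, and let $R$ be the local ring of $\PA$ at
the generic point of $T$, with residue field $\kappa$. Over $R$ the transform
is represented by a finite complex $0\to C^0\to C^1\to\cdots$ of free modules of
finite rank, whose cohomology has finite length. Let $a$ and $i$ be the
smallest and the largest degree in which this cohomology is nonzero.

The module $\coker(C^{a-1}\to C^a)$ has projective dimension at most $a$. It
contains $H^a(C^\bullet)$, so it has depth zero. The Auslander--Buchsbaum
formula gives $\codim T=\dim R\le a\le i$. Since $i$ is the top degree,
$H^i(C^\bullet\otimes\kappa)=H^i(C^\bullet)\otimes\kappa\ne0$. We conclude by
base change and semicontinuity.
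\end{proof}

\begin{lemm}\label{wedge}
Let $T\subset\PA$ be an irreducible closed subvariety of codimension $k$, and
let $p\ge0$. There are $P\in T$ and a subspace $W\subset H^0(A,\Omega^1_A)$ of
codimension $k$ such that
\[
g^*\theta\wedge\varphi=0\quad\text{for all }\theta\in W\text{ and }
\varphi\in H^0(Y,\Omega_Y^p\otimes g^*P).
\]
\end{lemm}

\begin{proof}
Take a smooth point $P\in T$ near which $h^p(Y,g^*P^{-1})$ is constant on $T$.
Let $W$ be the complex conjugate of the tangent space
$T_PT\subset H^1(A,\cO_A)$, and let $\theta\in W$. By Grauert's base change
theorem, the class $[\overline\varphi]\in H^p(Y,g^*P^{-1})$ extends to first
order in the direction $[\overline\theta]$. Up to sign, the obstruction to such
an extension is the cup product
$g^*[\overline\theta]\cup[\overline\varphi]$, which therefore vanishes. By (c),
$g^*\theta\wedge\varphi=0$.
\end{proof}

\section{A ramification theorem}

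\begin{proof}[Proof of Theorem \ref{ram}]
Put $n=\dim Y$.

\medskip
\noindent{\bf Step 1.} \emph{Realize $V$ in a space of holomorphic forms.}

The group $G$ acts freely on a general fiber of $Y\to Z$, so the sheaf
$\cF=\Hom_G(V,g_*\omega_Y)$ is nonzero. By (a),
\[
H^i(A,\cF\otimes P)=\Hom_G\bigl(V,H^i(Y,\omega_Y\otimes g^*P)\bigr).
\]
By (b) and the hypothesis on $V$, these groups all vanish for general $P$.
Hence the subvariety $T$ and the integer $i$ of Lemma \ref{support} satisfy
$1\le k\le i\le n$, where $k=\codim T$.

Put $p=n-i\le n-k$, and take $P\in T$ and $W$ as in Lemma \ref{wedge}. By Serre
duality and (c), the representation $H^i(Y,\omega_Y\otimes g^*P)$ is the
conjugate dual of
\[
\Phi:=H^0(Y,\Omega_Y^p\otimes g^*P).
\]
A representation of a finite group is isomorphic to its conjugate dual, so $V$
occurs in $\Phi$.

\medskip
\noindent{\bf Step 2.} \emph{Define $K$ and prove \textup{(1)}.}

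Let $\fk\subset\Lie A$ be the annihilator of $W$. It has dimension $k\ge1$, so
the Zariski closure $K$ of the subgroup $\exp(\fk)$ is a nonzero abelian
subvariety. Note that an irreducible closed subvariety $S\subset A$ is
$K$-invariant as soon as $\fk\subset T_sS$ for general $s\in S$. Indeed, the
flows of the vector fields in $\fk$ then preserve $S$, and the stabilizer of
$S$ is Zariski closed.

Take $0\ne\varphi\in\Phi$ and a general point $y\in Y$, and put $z=g(y)$. Then
$T_yY\simeq T_zZ$, and the image of $W$ in $T_y^*Y$ has dimension
\[
n-\dim(\fk\cap T_zZ)\ \ge\ n-k\ \ge\ p .
\]
This image annihilates $\varphi(y)$ under the wedge product. But a nonzero
alternating $p$-form is annihilated by at most $p$ independent linear forms. So
both inequalities are equalities: $\fk\subset T_zZ$ and $p=n-k$. In particular
$Z$ is $K$-invariant.

\medskip
\noindent{\bf Step 3.} \emph{Prove \textup{(2)}.}

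Now let $y$ be a general point of $E$, and put $z=g(y)$. Then $T_yE\simeq T_zD$.
Since $D$ is not $K$-invariant, $\dim(\fk\cap T_zD)\le k-1$. So the image of $W$
in $T_y^*E$ has dimension at least $(n-1)-(k-1)=p$, and we can choose
$\theta_1,\dots,\theta_p\in W$ whose pull-backs to $Y$ are independent at $y$.

Near $z$, write $\theta_j=dx_j$ and choose a flat frame $e$ of $P$. The
functions $x_j\circ g$, which we still call $x_j$, are part of a system of
coordinates at $y$. Any $\varphi\in\Phi$ is annihilated by $dx_1,\dots,dx_p$, so
near $y$ we have
\[
\varphi=h\,dx_1\wedge\dots\wedge dx_p\otimes g^*e
\]
with $h$ holomorphic. Since $\varphi$ is closed, $h$ depends only on
$x_1,\dots,x_p$. Thus the germ of $\varphi$ at $y$ is the pull-back by $g$ of a
germ of a $P$-valued form at $z$. As $\gamma(y)=y$ and $g\circ\gamma=g$, we get
$\gamma^*\varphi=\varphi$ near $y$, and hence on all of $Y$. So $\gamma$ acts
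trivially on $\Phi$, and therefore on $V$.
\end{proof}

\section{Criterion for a Klein four-group}

When $G$ is abelian, the following lemma is Scorza's theorem \cite{Sco} on
unions of three proper subgroups, applied to the character group of $G$.

\begin{lemm}\label{klein}
Let a finite group $G$ act faithfully and transitively on a set $\Omega$. Let
$N_1,\dots,N_r$, with $0\le r\le3$, be nontrivial normal subgroups of $G$.
Suppose that on each irreducible constituent of the permutation representation
$\C[\Omega]$, some $N_i$ acts trivially. Then:
\begin{itemize}
\item[(1)] $r=3$, and every orbit of every $N_i$ has exactly two elements;
\item[(2)] if $\sigma_i$ is the involution of $\Omega$ that exchanges the two
points of each $N_i$-orbit, then $\{1,\sigma_1,\sigma_2,\sigma_3\}$ is a group of
order four, which acts freely on $\Omega$ and commutes with $G$.
\end{itemize}
\end{lemm}

\begin{proof}
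The fixed locus of $N_i$ is a proper $G$-stable subset of $\Omega$, so it is
empty. Fix $x\in\Omega$, and take any $\gamma_i\in N_i$ with $\gamma_ix\ne x$.
The operator $(1-\gamma_1)\cdots(1-\gamma_r)$ kills every irreducible
subrepresentation of $\C[\Omega]$, so
\[
(1-\gamma_1)\cdots(1-\gamma_r)\,x=0 .
\]
In the expansion of the left side, the term $x$ must cancel against a term with
a minus sign. These terms are the $\gamma_ix$, which differ from $x$, and, if
$r=3$, the term $\gamma_1\gamma_2\gamma_3x$. Hence $r=3$ and
$\gamma_1\gamma_2\gamma_3x=x$.

It follows that $\gamma_3x=(\gamma_1\gamma_2)^{-1}x$ is the same point for all
$\gamma_3\in N_3$ that move $x$. So $N_3x$ has two elements. The hypothesis is
symmetric in the $N_i$, and (1) follows.

Since $G$ permutes the $N_i$-orbits, it commutes with $\sigma_i$. As
$\gamma_ix=\sigma_ix$, we get
$x=\gamma_1\gamma_2\gamma_3x=\sigma_3\sigma_2\sigma_1x$. So the $\sigma_i$ are
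three involutions without fixed points whose product is $1$. This gives (2).
\end{proof}

\section{Branch divisors of varieties with $\chi=0$}

From now on, $X$ is a smooth projective variety of general type and maximal
Albanese dimension with $\chi(X,\omega_X)=0$. Put $A=A_X$ and $Z=a_X(X)$. Let
$L$ be a Galois closure of $\C(X)/\C(Z)$, and put
\[
G=\Gal(L/\C(Z)),\qquad H=\Gal(L/\C(X)),\qquad \Omega=G/H .
\]
The action of $G$ on $\Omega$ is faithful and transitive. By equivariant
resolution, $L$ has a smooth projective model $Y$ on which $G$ acts and for
which $Y\to X$ is a morphism. Let $g\colon Y\to A$ be the composition with $a_X$.

\begin{defi}
Let $D\subset Z$ be a prime divisor that meets the smooth locus of $Z$. We
denote by $I_D$ the subgroup of $G$ generated by the inertia groups above $D$,
that is, by the elements that fix pointwise some prime divisor of $Y$ with image
$D$. It is a normal subgroup. We call $D$ a \emph{branch divisor} if $I_D\ne1$.
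There are finitely many branch divisors.

For a set $\Sigma$ of branch divisors, $B(\Sigma)$ is the largest abelian
subvariety of $A$ under which $Z$ and all members of $\Sigma$ are invariant. We
call $\Sigma$ \emph{complete} if $B(\Sigma)=0$.
\end{defi}

\begin{prop}\label{complete}
\textup{(1)} The set of all branch divisors is complete.

\textup{(2)} Let $\Sigma$ be complete and let $V$ be an irreducible constituent
of $\C[\Omega]$. Then $I_D$ acts trivially on $V$ for some $D\in\Sigma$.
\end{prop}

\begin{proof}
(1) Suppose that $Z$ and all branch divisors are invariant under an abelian
subvariety $K\ne0$. Then so is the complement $U$ of the branch divisors in the
smooth locus of $Z$. By purity, the normalization $X'$ of $Z$ in $\C(X)$ is
\'etale over $U$. So the general fiber of $X'\to Z/K$ is a finite \'etale cover
of a translate of $K$, hence a disjoint union of abelian varieties of positive
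dimension. This is impossible, because $X$ is of general type.

(2) An $H$-invariant section of $\omega_Y\otimes g^*P$ descends to $X$ by the
trace map. For general $P$, fact (b) applied to $X$ therefore gives
\[
H^0(Y,\omega_Y\otimes g^*P)^H=H^0(X,\omega_X\otimes a_X^*P)=0 .
\]
By Frobenius reciprocity $V^H\ne0$, so $V$ does not occur in
$H^0(Y,\omega_Y\otimes g^*P)$. Let $K\ne0$ be given by Theorem \ref{ram}. Since
$Z$ is $K$-invariant and $\Sigma$ is complete, some $D\in\Sigma$ is not
$K$-invariant. Then $I_D$ acts trivially on $V$.
\end{proof}

\begin{coro}\label{count}
Every set $\Sigma$ of branch divisors is contained in a complete set with at
most $|\Sigma|+\ell(B(\Sigma))$ elements, and every complete set has at least
three elements. In particular,
\begin{equation}\label{ineq}
|\Sigma|+\ell(B(\Sigma))\ge3 .
\end{equation}
\end{coro}

\begin{proof}
If $B(\Sigma)\ne0$, then by Proposition \ref{complete}(1) some branch divisor is
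not $B(\Sigma)$-invariant, and adding it to $\Sigma$ lowers $\ell(B(\Sigma))$.
Repeating this proves the first assertion. The second follows from Proposition
\ref{complete}(2) and Lemma \ref{klein}(1).
\end{proof}

\section{The case of three simple factors}

We keep the notation of Section 5. Throughout, $\{i,j,k\}=\{1,2,3\}$.

\subsection{Special bidouble covers}
We first prove Theorem \ref{main} under two further hypotheses.
\begin{itemize}
\item[($\dagger$1)] $Z=A$, the extension $\C(X)/\C(A)$ is Galois with group
$\{1,\sigma_1,\sigma_2,\sigma_3\}\simeq(\mathbb Z/2)^2$, and $I_D$ has order two
for every branch divisor $D$.
\item[($\dagger$2)] Let $\Delta_i$ be the sum of the branch divisors $D$ with
$I_D=\langle\sigma_i\rangle$. There are simple abelian varieties $K_i$ and an
isogeny $\mu\colon\wA=K_1\times K_2\times K_3\to A$ such that $\mu^*\Delta_i$ is
the pull-back of a nonzero reduced divisor $\Theta_i$ on $K_i$.
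\end{itemize}

\begin{prop}\label{special}
If \textup{($\dagger$1)} and \textup{($\dagger$2)} hold, then the conclusion of
Theorem \ref{main} holds with $\eta=4\mu$.
\end{prop}

\begin{proof}
Write the fixed field of $\sigma_i$ as $\C(A)(\sqrt{u_i})$. It is ramified
exactly along $\Delta_j+\Delta_k$, so $\dv u_i\equiv\Delta_j+\Delta_k\pmod 2$.

Let $[m]$ denote multiplication by $m$. The divisor $[2]^*\Theta_i$ is
algebraically equivalent to $4\Theta_i$, and $\Pic^0(K_i)$ is divisible. So the
class of $[2]^*\Theta_i$ is divisible by two, and there is $t_i\in\C(K_i)^*$ with
$\dv t_i\equiv[2]^*\Theta_i\pmod2$. The function $(2\mu)^*u_i/(t_jt_k)$ on $\wA$
then has a divisor of the form $2E_i$. The class of $E_i$ is $2$-torsion, so it
lies in $\Pic^0(\wA)$ and is killed by $[2]^*$. Setting $s_i=[2]^*t_i$, we
conclude that
\begin{equation}\label{square}
\eta^*u_i/(s_js_k)\ \text{ is a square in }\C(\wA).
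\end{equation}

Since $\dv s_i\equiv[4]^*\Theta_i\not\equiv0\pmod 2$, the normalization $F_i$ of
$K_i$ in $\C(K_i)(\sqrt{s_i})$ is a double cover. The variety
$Q=(F_1\times F_2\times F_3)/\langle\sigma\rangle$ is normal and finite of degree
four over $\wA$. By \eqref{square},
\[
\C(Q)=\C(\wA)\bigl(\sqrt{s_2s_3},\sqrt{s_1s_3}\bigr)
\simeq\C(X)\otimes_{\C(A)}\C(\wA).
\]
Hence the \'etale cover $\wX=X\times_A\wA$ of $X$ is connected, and $Q$ is the
normalization of $\wA$ in $\C(\wX)$. So $\wX\to\wA$ factors through a birational
morphism $\varepsilon\colon\wX\to Q$.

It remains to identify the Albanese morphism of $\wX$. Let $F_i'$ be a
$\tau_i$-equivariant resolution of $F_i$. A holomorphic $1$-form on $\wX$ pulls
back to a $\sigma$-invariant form on $F'_1\times F'_2\times F'_3$. This is a sum
of $\tau_i$-invariant forms on the $F_i'$, and these come from the $K_i$. So
$A_{\wX}\to\wA$ is an isogeny. Since $\pi_1(X)\to\pi_1(A)$ is surjective, so is
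$\pi_1(\wX)\to\pi_1(\wA)$, and the isogeny is an isomorphism.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\ell(A)=3$. We verify ($\dagger$1) and ($\dagger$2). Inequality
\eqref{ineq} for $\Sigma=\varnothing$ gives $B(\varnothing)=A$, so $Z=A$.

\medskip
\noindent{\bf Step 1.} \emph{Attach an involution to each branch divisor.}

For a branch divisor $D$, put $B_D=B(\{D\})$. Since $B_D\ne A$, inequality
\eqref{ineq} gives $\ell(B_D)=2$. By Corollary \ref{count}, $D$ belongs to a
complete triple. By Proposition \ref{complete}(2), Lemma \ref{klein} applies to
the three groups $I_D$ of any complete triple. Hence the orbits of $I_D$ on
$\Omega$ are those of an involution $\sigma_D$, which depends only on $D$.
Moreover, the three involutions of a complete triple are the nontrivial elements
of a Klein four-group, which acts freely on $\Omega$ and commutes with $G$.

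If $B_D\ne B_{D'}$, then $\ell(B(\{D,D'\}))\le1$. By Corollary \ref{count}, $D$
and $D'$ then lie in a common complete triple, so $\sigma_D\ne\sigma_{D'}$. Thus
\begin{equation}\label{same}
\sigma_D=\sigma_{D'}\ \Longrightarrow\ B_D=B_{D'} .
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Sort the branch divisors into three types.}

Fix a complete triple $\{D_1,D_2,D_3\}$, and put
\[
\sigma_i=\sigma_{D_i},\qquad B_i=B_{D_i},\qquad
K_i=B(\{D_j,D_k\})\subset B_j\cap B_k .
\]
Each $A/B_i$ is simple, and $A\to\prod_iA/B_i$ has finite kernel by
completeness. By \eqref{ineq}, $K_i\ne0$. As $K_i$ maps to zero in $A/B_j$ and
$A/B_k$, the map $K_i\to A/B_i$ has finite kernel, so it is an isogeny. It
follows that each $K_i$ is simple and that the sum map
$\mu\colon K_1\times K_2\times K_3\to A$ is an isogeny.

Let $D$ be any branch divisor. Since $B_D\neq A$, some $K_i$ is not contained in
$B_D$. As $K_i$ is simple, the triple $\{D,D_j,D_k\}$ is complete. By Step 1 and
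\eqref{same},
\begin{equation}\label{types}
\sigma_D=\sigma_j\sigma_k=\sigma_i
\qquad\text{and}\qquad B_D=B_i\supset K_j+K_k .
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{Identify the Galois group.}

Put $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}$. The quotient $\Omega/\Gamma$ is a
transitive $G$-set, and it corresponds to an intermediate field
$\C(A)\subset M\subset\C(X)$. By \eqref{types}, every $I_D$ acts trivially on
$\Omega/\Gamma$. By purity, the normalization of $A$ in $M$ is therefore \'etale
over $A$. It is thus an abelian variety through which $a_X$ factors, and the
universal property of $a_X$ forces $M=\C(A)$.

So $\Gamma$ acts simply transitively on $\Omega$. A transitive abelian
permutation group is its own centralizer, so $G\subset\Gamma$. Since $G$ is
transitive, $G=\Gamma$ and $H=1$. Consequently $I_D=\langle\sigma_D\rangle$ for
every branch divisor $D$. This proves ($\dagger$1).

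Finally, $\Delta_i$ contains $D_i$, and it is invariant under $K_j+K_k$ by
\eqref{types}. This proves ($\dagger$2), and Proposition \ref{special} finishes
the proof.
\end{proof}

\begin{rema}
Without any assumption on $\ell(A)$, inequality \eqref{ineq} shows that $Z$ is
invariant under an abelian subvariety with at least three simple factors. This
recovers the bound $\ell(A_X)\ge3$ of \cite{CDJ}. If $\dim X=3$, it forces $Z=A$
and $\ell(A)=3$, so the argument also reproves the classification of threefolds
in \cite[Theorem 5.1]{CDJ}.
\end{rema}

\end{document}
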